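\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Scal}{\mathrm{R}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\mass}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}

\title{\textsc{The spinorial energy through singularities of\\ asymptotically Euclidean Ricci flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
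\maketitle

\begin{abstract}
This paper extends the monotonicity of the Baldauf--Ozuch spinorial energy $\kappa$ to every asymptotically Euclidean spin manifold on which the energy has a critical point and, in dimension three, through the singularities of Ricci flow. There the energy is smooth across singular times and decreases to zero, which gives an exact formula for the ADM mass. It also controls the flow: the noncompact component is a smooth flow on $\R^3$ after time $C\kappa(0)^2$, with $C$ universal. For nonnegative scalar curvature, its singular times are therefore bounded by a universal multiple of the square of the mass.
\end{abstract}

\section{Introduction}

The mass of an isolated gravitational system was defined by Arnowitt, Deser and Misner as a flux at infinity. Schoen and Yau \cite{SY} proved its positivity using minimal surfaces, and Witten \cite{W} then expressed it as the energy of a harmonic spinor. Ricci flow leaves the mass unchanged \cite{DM,Li}, even as it flattens the manifold. This paper shows that in dimension three the mass can nevertheless be recovered from the flow through singularities, and that it limits how long singularities can occur.

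Let $(M^n,g)$, $n\geq3$, be a connected, complete spin manifold with one end, which is asymptotically Euclidean (AE) of order $\tau>\frac{n-2}{2}$. Thus $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for all $k$. After decreasing $\tau$, assume that $\tau<n-2$. A weight $f$ determines
\[
\Scal_f=\Scal+2\Delta f-|\nabla f|^2,\qquad \Ric_f=\Ric+\Hess_f,\qquad D_f=D-\tfrac12(\nabla f)\cdot\,,
\]
where $D$ is the Dirac operator. Baldauf and Ozuch \cite{BO2} studied the energy
\begin{equation}\label{eq:E}
\E_g(\psi,f)=\int_M\Big(4|\nabla\psi|^2+\Scal_f(|\psi|^2-1)\Big)e^{-f}dV,
\end{equation}
for $f$ and $\psi-\psi_0$ in the weighted H\"older space $C^{2,\alpha}_{-\tau}$, where $\psi_0$ is a constant unit spinor at infinity. Assuming $\Scal\geq0$, they proved that $\E_g$ has a unique critical point $(\psi,f)$, and that
\[
\kappa=\tfrac14\E_g(\psi,f)=\int_M|\nabla\psi|^2e^{-f}dV
\]
satisfies formula (\ref{eq:mono}) below for as long as the Ricci flow is smooth.

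Call $g$ \emph{admissible} if $\Scal_h\geq0$ for some $h\in C^{2,\alpha}_{-\tau}$. This is equivalent to coercivity of $-4\Delta+\Scal$ (Section \ref{sec:adm}), so it is an open condition, and it is implied by $\Scal\geq0$. In dimension three, the \emph{singular Ricci flow} of Kleiner and Lott \cite{KL2} continues the flow for all time; the AE version used here is constructed in Appendix \ref{app}. Denote by $M_t$ the component of its time-$t$ slice which contains the AE end. At a singular time $M_t$ may be incomplete, and the energy is then understood as in Section \ref{sec:crit}.

\begin{theorem}[Monotonicity through singularities]\label{thm:mono}
Let $g$ be admissible. Consider the smooth Ricci flow starting at $g$ or, if $n=3$, the singular Ricci flow for $t\in[0,\infty)$. At every time, the energy has a unique critical point $(\psi,f)$ on $M_t$. It is of min-max type and solves $\Scal_f=0$ and $D_f\psi=0$. The function $\kappa(t)$ is $C^\infty$, including at singular times, and
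\begin{equation}\label{eq:mono}
\kappa'(t)=-\frac12\int_{M_t}|\Ric+\Hess_f|^2e^{-f}dV.
\end{equation}
If $g$ is not admissible, then $\E_g$ has no critical point.
\end{theorem}

Up to a factor $-4$, the quantity $\kappa$ is the functional $\lambda_{\mathrm{ALE}}$; see \cite{BO1}. Deruelle and Ozuch \cite{DO} proved its monotonicity, with no sign condition on $\Scal$, for smooth flows near a Ricci-flat ALE metric. Related functionals for smooth flows are studied in \cite{KO,CF}. Earlier, Haslhofer \cite{H} proved the corresponding formula for AE three-manifolds with $\Scal\geq0$ away from surgery times, and remarked that almost monotonicity can be arranged at surgeries. Theorem \ref{thm:mono} shows that no energy at all is lost at singularities. The reason is that $e^{-f}$ vanishes there faster than any power of the curvature scale.

The next theorem shows that the energy controls the flow, independently of the topology of $M$ and of any bound on the initial curvature or volume.

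\begin{theorem}[Last singular time]\label{thm:reg}
There is a universal constant $C$ with the following property. Along the singular Ricci flow of an admissible AE three-manifold, the slices $M_t$ with $t>C\kappa(0)^2$ form a smooth, complete Ricci flow on $\R^3$. It converges to a Euclidean metric $g_\infty$, and for these times
\begin{equation}\label{eq:reg}
|\Rm_{g(t)}|\leq C\,\frac{\kappa(t/2)^{1/2}}{t^{5/4}},\qquad\quad |g(t)-g_\infty|_{g_\infty}\leq C\,\frac{\kappa(t/2)^{1/2}}{t^{1/4}}.
\end{equation}
\end{theorem}

For $\Scal\geq0$, Li \cite{Li} constructed a Ricci flow with finitely many surgeries which converges to Euclidean space, without estimating the last surgery time by the mass. For a different, mass-decreasing flow, Haslhofer \cite{H} bounded the time at which the topology becomes trivial by the area of the outermost minimal spheres. That bound does not address singularities which leave the topology unchanged. Theorem \ref{thm:reg} may also be compared with the stability results of Dong and Song. They show that small mass forces Gromov--Hausdorff closeness to $\R^3$ after a region of small boundary area is removed \cite{DS1}, and bi-Lipschitz closeness under an $L^2$ curvature bound \cite{DS2}. Here the flow produces bi-Lipschitz closeness with no curvature bound, and with an explicit rate.

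Finally, the flow dissipates all of the energy. The mass is normalized as
\[
\mass(g)=\lim_{\ell\to\infty}\mass_\ell(g),\qquad \mass_\ell(g)=\int_{|x|=\ell}(\partial_ig_{ij}-\partial_jg_{ii})\,\nu^j\,dA.
\]

\begin{theorem}[Formula for the mass]\label{thm:mass}
In the setting of Theorem \ref{thm:reg}, $\kappa(t)=O(t^{1/2-\tau})$ as $t\to\infty$, where $\tau\in(\frac12,1)$. If the initial scalar curvature is integrable, then
\begin{equation}\label{eq:mass}
\mass(g)=\int_{M}\big(\Scal+|\nabla f|^2\big)e^{-f}dV\Big|_{t=0}+2\int_0^\infty\!\!\int_{M_t}|\Ric+\Hess_f|^2e^{-f}dV\,dt.
\end{equation}
If moreover $\Scal\geq0$, then $4\kappa(0)\leq\mass(g)$, so $M_t$ is nonsingular for $t>C\mass(g)^2$.
\end{theorem}

Theorems \ref{thm:reg} and \ref{thm:mass} are proved only in dimension three, and the constant $C$ is not explicit. Nothing is claimed about the compact components which split off.

The paper is organized as follows. Section \ref{sec:flows} describes the flows and develops the linear theory on their slices. Section \ref{sec:energy} proves Theorem \ref{thm:mono}. Section \ref{sec:long} applies it to prove Theorems \ref{thm:reg} and \ref{thm:mass}. Appendix \ref{app} constructs the singular flow from known results on closed manifolds.

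\section{Spinors on singular Ricci flows}\label{sec:flows}

\subsection{Ricci flow spacetimes.}

A Ricci flow spacetime \cite{KL2} is a manifold $\M$ with a time function, a time vector field $\partial_t$, and metrics $g(t)$ on the slices $\M_t$, such that $\mathscr{L}_{\partial_t}g=-2\Ric$. A set \emph{survives} until time $s$ if the integral curves of $\partial_t$ through it reach $\M_s$. The flows considered here have $\M_0=(M,g)$ and satisfy the following, for every finite $T$ in their time interval.

\begin{itemize}
\item[(F1)] A region $\{|x|\geq r_T\}$ survives until time $T$, and on it $|\partial^k\partial_t^l(g_{ij}-\delta_{ij})|\leq C_{k,l}|x|^{-\tau-k}$.
\item[(F2)] Let the \emph{core} be the complement of $\{|x|>r_T\}\times[0,T]$ in $\M_{\leq T}$. Its slices have uniformly bounded volume, and $\Scal$ is proper and bounded below on it.
\item[(F3)] If $x_i$ lie in the core and $\Scal(x_i)\to\infty$, then the slices, rescaled by $\Scal(x_i)$ and based at $x_i$, subconverge smoothly to a slice of a three-dimensional ancient solution.
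\end{itemize}

An \emph{ancient solution} here means a $\kappa$-solution in the sense of Perelman. Its slices are complete, with bounded nonnegative sectional curvature and $\Scal>0$. A smooth AE Ricci flow, taken as usual to have bounded curvature on compact time intervals, satisfies (F1) by \cite[Thm.~2.2]{Li}. Its core is compact, so (F2) and (F3) are trivial.

Two more properties of the singular flow are used only in Section \ref{sec:long}. They involve universal constants $a,b\in(0,\frac12)$ and $K$. Call $x\in\M_t$ \emph{regular} if, for $s=a\sqrt t$, the ball $B(x,s)$ is relatively compact, has volume at least $s^3/2$, and satisfies $|\Rm|\leq s^{-2}$.

\begin{itemize}
\item[(F4)] There are $r_0$ and $A$ such that $\{|x|\geq r_0+A\sqrt t\}$ survives until time $t$, and on it $|\partial^k(g(t)-g(0))|\leq C_k\,t\,|x|^{-2-k}$.
\item[(F5)] If $x\in\M_t$ is regular, then $B(x,20a\sqrt t)$ is relatively compact and survives back to time $(1-b)t$, with $|\Rm|\leq K/t$ throughout.
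\end{itemize}

Until the end of Section \ref{sec:energy}, $T$ is fixed. Constants may depend on the flow and on $T$, but not on $t\in[0,T]$. Let $r>0$ be a smooth function on $\M_{\leq T}$ which is constant on the core, independent of time outside it, and equal to $|x|$ near infinity. Define the scale
\[
\rho=(r^{-2}+|\Scal|)^{-1/2}.
\]
By (F1) on the end, (F3) where $\Scal$ is large, and compactness elsewhere,
\begin{equation}\label{eq:geom}
|\nabla^k\Rm|\leq C_k\rho^{-2-k},\qquad \inj\geq c\rho,
\end{equation}
and $\rho$ varies by a bounded factor on each ball $B(x,c\rho(x))$. In particular $|\partial_t\Scal|\leq C\rho^{-4}$. By properness, each $x\in\M_t$ therefore survives to all times $s\in[0,T]$ with $|s-t|\leq c\rho(x)^2$, and $\rho$ and $g$ change by bounded factors meanwhile.

For small $\delta>0$, let $\eta_\delta=\eta(\delta^2\Scal)$, where $\eta$ is a cutoff equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $|\nabla^k\eta_\delta|\leq C_k\delta^{-k}$. A tensor on a slice is called \emph{negligible} if, on the core, it and each of its derivatives are $O(\rho^N)$ for every $N$. By (F2), negligible tensors are integrable over the core. Cutting off by $\eta_\delta$ shows that the divergence theorem holds for negligible vector fields, with no contribution from the singularities.

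\subsection{Preservation of admissibility.}\label{sec:adm}

The slices of the singular flow are oriented three-manifolds, hence spin; fix any spin structure on each. On functions and on spinors, set
\[
L=-4\Delta+\Scal,\qquad Q_t(u)=\int_{\M_t}\big(4|\nabla u|^2+\Scal|u|^2\big)dV,\qquad \|u\|_t^2=\int_{\M_t}\big(|\nabla u|^2+\rho^{-2}|u|^2\big)dV.
\]
On spinors, $L=4D^2$. Let $H_t$ be the space of functions or spinors with $\|u\|_t<\infty$. Cutting off at infinity and by $\eta_\delta$ shows that $C^\infty_c$ is dense in $H_t$. For a function $h$ and $v=e^{-h/2}$, one has $Lv=\Scal_hv$, and hence
\begin{equation}\label{eq:ground}
Q_t(u)=\int_{\M_t}\big(4v^2|\nabla(u/v)|^2+\Scal_hu^2\big)dV\qquad\text{for all functions }u\in C^\infty_c.
\end{equation}
Write $\square=\partial_t-\Delta$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $u$ be smooth on $\M_{\leq T}$, with $\square u\leq0$ and $u\leq C(1+\rho^{-1})$. If $u\leq0$ on $\M_0$, then $u\leq0$.
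\end{lemma}

\begin{proof}
Since $\square\Scal=2|\Ric|^2$ and $\Delta r$ is bounded, $B=\Scal+C_1+e^{C_1t}r$ satisfies $B>0$ and $\square B>0$ for large $C_1$. For $\epsilon>0$, property (F2) shows that $u-\epsilon B$ is negative outside a compact set. A positive maximum would be attained at a positive time, contradicting $\square(u-\epsilon B)<0$. Now let $\epsilon\to0$.
\end{proof}

The following proof uses the identity
\begin{equation}\label{eq:streets}
\square\Scal_h=2|\Ric_h|^2\qquad\text{whenever}\qquad\square h=0,
\end{equation}
which is the Ricci flow case of a formula of Streets \cite{St}.

\begin{proposition}[Coercivity]\label{prop:coer}
If $g$ is admissible, then $Q_t(u)\geq c\|u\|_t^2$ for all $t\in[0,T]$ and all functions or spinors $u\in H_t$.
\end{proposition}

\begin{proof}
It suffices to prove that $Q_t(u)\geq c\int\rho^{-2}|u|^2$, because $4\int|\nabla u|^2\leq Q_t(u)+\int\rho^{-2}|u|^2$. By Kato's inequality, it suffices to treat functions. At $t=0$ the claim follows from (\ref{eq:ground}) and the Hardy inequality on $M$, applied to $u/v$.

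It follows that at $t=0$ the operator $L:C^{2,\alpha}_{-\tau}\to C^{0,\alpha}_{-\tau-2}$ is injective, hence an isomorphism \cite[Thm.~9.2]{LP}. Solve $Lv_0=r^{-\tau-2}$ with $v_0-1\in C^{2,\alpha}_{-\tau}$. Testing against the negative part of $v_0$ gives $v_0\geq0$, and the strong maximum principle gives $v_0>0$. Thus $h_0=-2\log v_0$ is bounded with all its derivatives, and $\Scal_{h_0}\geq cr^{-\tau-2}$. (This also shows that coercivity implies admissibility.)

There is a bounded solution of $\square h=0$ on $\M_{\leq T}$ with initial value $h_0$. Indeed, any compact set has a neighborhood contained in a finite stack of product domains $\Omega_i\times[t_i,t_{i+1}]$. Solve the heat equation on these successively, with zero lateral data, extending by zero from one step to the next. The solutions are bounded by $\sup|h_0|$, so by local estimates they subconverge along an exhaustion.

Local estimates also give $|\nabla h|\leq C(1+\rho^{-1})$. Since $\square|\nabla h|^2=-2|\Hess_h|^2$, the function $(1+|\nabla h|^2)^{1/2}$ is a subsolution, and Lemma \ref{lem:max} shows that it is bounded. Local estimates for $dh$ then give $|\Hess_h|\leq C(1+\rho^{-1})$. Hence
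\[
\Scal_h\geq\Scal-C(1+\rho^{-1}).
\]
In particular $\Scal_h\geq\Scal/2$ where $\Scal$ is large. For small $c$ and large $C$, the function $\zeta=ce^{-Ct}r^{-\tau-2}$ is a subsolution lying below $\Scal_h$ at $t=0$. By (\ref{eq:streets}) and Lemma \ref{lem:max}, $\Scal_h\geq\zeta$. Together with (F1), these bounds give
\[
\Scal_h\geq c\,(r^{-\tau-2}+|\Scal|)\qquad\text{on }\M_{\leq T}.
\]
Now (\ref{eq:ground}) shows that $Q_t(u)$ controls $\int(r^{-\tau-2}+|\Scal|)u^2$, and therefore also $\int|\nabla u|^2$. The Hardy inequality on $\{|x|\geq r_T\}$ controls the remaining integral of $r^{-2}u^2$ over the end.
\end{proof}

From now on, $g$ is assumed to be admissible.

\subsection{Decay at the singularities.}

Let $\Sp_\beta$ be the space of smooth, negligible functions or spinors on $\M_t$ with $\nabla^ku=O(r^{-\beta-k})$ at infinity for all $k$. A family in $\Sp_\beta$, with $t$ allowed to vary in $[0,T]$, is \emph{bounded} if all the implied constants are uniform. Since $2\tau>n-2$, one has $\Sp_\tau\subset H_t$, and $\rho F\in L^2$ for $F\in\Sp_{\tau+2}$.

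The next lemma is the main analytic step. Related decay along necks appears in Perelman's study of $\lambda$ under surgery \cite[\S8]{P2}, and in Lai's estimates for the heat kernel \cite[\S5]{Lai}.

\begin{lemma}[Infinite-order decay]\label{lem:decay}
For each $F\in\Sp_{\tau+2}$, the equation $Lu=F$ has a unique solution in $H_t$. It lies in $\Sp_\tau$, and bounded families of data have bounded families of solutions.
\end{lemma}

\begin{proof}
Proposition \ref{prop:coer} gives a unique solution, with $\|u\|_t\leq C$. By local estimates, $|u|\leq C\rho^{(2-n)/2}$. Kato's inequality gives, weakly,
\begin{equation}\label{eq:kato}
4\Delta|u|\geq\Scal|u|-|F|.
\end{equation}
Near infinity, $\Delta r^{-\tau}\leq-cr^{-\tau-2}$, because $0<\tau<n-2$. Comparison with $r^{-\tau}$ yields $|u|\leq Cr^{-\tau}$ there. Next, choose $k$ larger than $\sup|F|$ and than the supremum of $|u|$ on $\{\Scal\leq1\}$. The right side of (\ref{eq:kato}) is positive where $|u|>k$. Testing against $(|u|-k)_+\in H_t$ shows that $|u|\leq k$ everywhere.

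By Schauder estimates, it remains to bound $\rho^{-N}|u|$ on the core, for each $N$. If there is no uniform bound, then there are solutions $u_i$ with bounded data $F_i$, and numbers $\delta_i>0$, such that the finite quantities
\[
S_i=\sup_{\mathrm{core}}\;(\rho+\delta_i)^{-N}|u_i|
\]
tend to infinity. Choose $x_i$ at which the value is at least $S_i/2$, and put $\rho_i=\rho(x_i)$. The $u_i$ are uniformly bounded, so $\rho_i\to0$. On the core,
\[
\frac{|u_i|}{|u_i(x_i)|}\leq2\max\Big(1,\frac{\rho}{\rho_i}\Big)^N,\qquad\quad \frac{\rho_i^2|F_i|}{|u_i(x_i)|}\leq\frac{C\rho_i^2}{S_i}\Big(\frac{\rho}{\rho_i}\Big)^N.
\]
Rescale the metrics by $\rho_i^{-2}$. By (F3) and local estimates, $|u_i|/|u_i(x_i)|$ subconverges to a locally Lipschitz function $U\geq0$ on a slice of an ancient solution, with
\[
U(x_\infty)=1,\qquad 4\Delta U\geq\Scal U,\qquad U\leq2\max(1,\Scal^{-N/2}).
\]
If the slice is compact, integration gives a contradiction.

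Otherwise, let $d$ be the distance from $x_\infty$. Then $\Scal d^2\to\infty$ at infinity. Indeed, Perelman's compactness theorem \cite[11.7]{P1} bounds $\Scal(x_\infty)/\Scal(y)$ in terms of $\Scal(y)d(y)^2$, so the latter cannot stay bounded as $y\to\infty$. It follows that $U$ grows at most polynomially, and so does $I(\ell)=\int_{d\leq\ell}\Scal U^2$. For any cutoff $\theta$, testing against $\theta^2U$ gives $\int\theta^2\Scal U^2\leq4\int|\nabla\theta|^2U^2$. Hence
\[
I(\ell)\leq\frac{C}{\inf_{\ell\leq d\leq2\ell}\Scal d^2}\,I(2\ell)=o(1)\,I(2\ell)\qquad\text{as }\ell\to\infty.
\]
Since $I(1)>0$, this contradicts polynomial growth.
\end{proof}

\section{The energy functional}\label{sec:energy}

This section proves Theorem \ref{thm:mono}. A change of variables first separates the spinor from the weight. The critical value is then expanded in time to arbitrary order.

\subsection{Critical points.}\label{sec:crit}

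Put $w=e^{-f/2}$ and $\phi=w\psi$. Expanding $|\nabla(w\psi)|^2$ and using $Lw=\Scal_fw$ gives
\begin{multline}\label{eq:split}
4|\nabla\phi|^2-4|\nabla w|^2+\Scal(|\phi|^2-w^2)\\
=\Big(4|\nabla\psi|^2+\Scal_f(|\psi|^2-1)\Big)e^{-f}-2\,\Div\big((|\phi|^2-w^2)\nabla f\big).
\end{multline}
The vector field on the right is $O(r^{-2\tau-1})$, so it has no flux at infinity. On a complete slice, (\ref{eq:E}) therefore equals
\begin{equation}\label{eq:E2}
\E(\phi,w)=\int_{M_t}\Big(4|\nabla\phi|^2-4|\nabla w|^2+\Scal(|\phi|^2-w^2)\Big)dV.
\end{equation}
Let $\chi$ be a time-independent cutoff, supported in the end and equal to $1$ near infinity. The integral (\ref{eq:E2}) converges for all $\phi\in\chi\psi_0+H_t$ and $w\in\chi+H_t$. It is taken as the definition of the energy on a singular slice.

For a function $u\in\chi+\Sp_\tau$, define also
\[
\HH_t(u)=\lim_{\ell\to\infty}\Big(\mass_\ell(g(t))-\int_{\M_t\cap\{r\leq\ell\}}\big(4|\nabla u|^2+\Scal u^2\big)dV\Big).
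\]
With $X_j=\partial_ig_{ij}-\partial_jg_{ii}$, this is the integral over $\M_t$ of the density
\begin{equation}\label{eq:density}
\Lambda_t(u)=\partial_j(\chi^2X_j)\,dx-\big(4|\nabla u|^2+\Scal u^2\big)dV.
\end{equation}
The density is $O(r^{-2\tau-2})$, because $\partial_jX_j$ is the part of $\Scal$ which is linear in $g-\delta$. In particular, the limit exists.

\begin{proposition}[Critical points]\label{prop:crit}
The functional (\ref{eq:E2}) has a unique critical point $(\phi_t,w_t)$, and
\begin{equation}\label{eq:saddle}
\E(\phi_t+\xi,w_t+u)=\E(\phi_t,w_t)+Q_t(\xi)-Q_t(u)\qquad\text{for }\xi,u\in H_t.
\end{equation}
One has $w_t>0$ on $M_t$, and $\phi_t-\chi\psi_0$ and $w_t-\chi$ are bounded in $\Sp_\tau$. The corresponding pair $(\psi,f)$ solves $\Scal_f=0$ and $D_f\psi=0$. Extending $w_t$ by zero to $\M_t$,
\begin{equation}\label{eq:values}
4\kappa(t):=\E(\phi_t,w_t)=4\int_{M_t}|\nabla\psi|^2e^{-f}dV=\HH_t(w_t).
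\end{equation}
\end{proposition}

\begin{proof}
The Euler--Lagrange equations are $L\phi=0$ and $Lw=0$. Both $L\chi$ and $L(\chi\psi_0)$ lie in $\Sp_{\tau+2}$, so Lemma \ref{lem:decay} gives unique solutions on $\M_t$, with the stated decay. By uniqueness they vanish off $M_t$. Equation (\ref{eq:saddle}) follows because $\E$ is quadratic. Positivity of $w_t$ follows as for $v_0$ in Proposition \ref{prop:coer}. The spinor $D\phi_t$ lies in $H_t$ and solves $LD\phi_t=DL\phi_t=0$, so it vanishes. Thus $D_f\psi=e^{f/2}D\phi_t=0$, while $\Scal_f=Lw_t/w_t=0$.

The Harnack inequality and Schauder estimates at scale $\rho$ give
\begin{equation}\label{eq:fbound}
|\nabla^kf|\leq C_k\rho^{-k}\qquad(k\geq1).
\end{equation}
The vector field in (\ref{eq:split}) is therefore negligible, which proves the first equality in (\ref{eq:values}). For the second, integrate the Lichnerowicz formula over $\{r\leq\ell\}$. The singularities contribute nothing, since $\phi_t$ is negligible. Witten's computation of the outer boundary term \cite[Appendix]{LP} gives
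\[
\int_{r\leq\ell}\big(4|\nabla\phi_t|^2+\Scal|\phi_t|^2\big)dV=\mass_\ell(g(t))+o(1).
\]
That computation uses only the decay of $g-\delta$ and $\phi_t-\psi_0$, not integrability of $\Scal$. Substitution into (\ref{eq:E2}) finishes the proof.
\end{proof}

By (\ref{eq:values}), $\kappa$ is nonnegative and depends neither on $\psi_0$ nor on the spin structure.

\subsection{Ricci flow monotonicity.}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
The assertions about critical points along the flow are contained in Proposition \ref{prop:crit}; the min-max property is (\ref{eq:saddle}). Conversely, for any AE metric, varying $w$ in (\ref{eq:E2}) shows that a critical point has $\Scal_f=0$, so the metric is admissible. Two claims complete the proof.

\medskip\noindent\emph{Claim 1:} For each $N\geq1$ there are polynomials $P_t$ of degree at most $N$ such that
\[
|4\kappa(s)-P_t(s-t)|\leq C|s-t|^{N+1}
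\]
for all $s,t\in[0,T]$ with $|s-t|\leq c$. Moreover, $P_t(0)=4\kappa(t)$ and $P_t'(0)=\int_{\M_t}\partial_s|_{s=t}\Lambda_s(w_t)$.

\smallskip\emph{Proof of Claim 1.} Identify nearby slices locally by the flow of $\partial_t$, and let $L^{(j)}=\frac1{j!}\partial_s^jL|_{s=t}$. By (\ref{eq:geom}), the coefficients of $L^{(j)}$ and their derivatives are bounded on the core by powers of $\rho^{-1}$. Together with (F1), this shows that $L^{(j)}$ maps $\chi$ and $\Sp_\tau$ into $\Sp_{\tau+2}$. Put $u_0=w_t$, and use Lemma \ref{lem:decay} to solve successively
\[
Lu_k=-\sum_{j=1}^kL^{(j)}u_{k-j},\qquad u_k\in\Sp_\tau,\qquad1\leq k\leq N.
\]
All bounds are uniform in $t$.

Let $\sigma=s-t\neq0$ and $\delta=C_1|\sigma|^{1/2}$. For large $C_1$, the support of the time-$t$ cutoff $\eta_\delta$ survives until time $s$, with $\rho$ and $g$ changing by bounded factors. Hence
\[
U_s=\eta_\delta\sum_{k=0}^N\sigma^ku_k
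\]
extends by zero to an element of $\chi+\Sp_\tau$ on $\M_s$. Where $\eta_\delta\equiv1$, the Taylor coefficients of $LU_s$ in $\sigma$ vanish up to order $N$. The negative powers of $\rho$ in the remainder are absorbed by the decay of the $u_k$. On the rest of the support, $\rho\leq C\delta$, so $LU_s$ is smaller than any power of $\delta$. Altogether, $|LU_s|\leq C|\sigma|^{N+1}r^{-\tau-2}$ on $\M_s$.

Put $\xi=U_s-w_s$. Then $Q_s(\xi)=\int\xi\,LU_s$, so coercivity gives
\[
0\leq\HH_s(w_s)-\HH_s(U_s)=Q_s(\xi)\leq C\int_{\M_s}\rho^2|LU_s|^2dV\leq C|\sigma|^{2N+2}.
\]
Finally, expand the density $\Lambda_s(\sum\sigma^ku_k)$ in $\sigma$. Its Taylor coefficients are negligible, and are $O(r^{-2\tau-2})$ at infinity. On the support of $\eta_\delta$ the remainder is $O(|\sigma|^{N+1}r^{-2\tau-2})$. The region where $\eta_\delta\neq1$ contributes less than any power of $\delta$. Integrating the coefficients over $\M_t$ therefore produces $P_t$. The term $u_1$ does not contribute to $P_t'(0)$, because $Lw_t=0$. This proves Claim 1.

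\medskip
By Claim 1, $\kappa$ is continuous, and its finite differences of order $N+1$ and step $\sigma$ are $O(|\sigma|^{N+1})$ uniformly. So its distributional derivative of order $N+1$ is bounded. As $N$ is arbitrary, $\kappa$ is smooth, and $4\kappa'(t)=P_t'(0)$.

\medskip\noindent\emph{Claim 2:} $P_t'(0)=-2\int_{M_t}|\Ric_f|^2e^{-f}dV$.

\smallskip\emph{Proof of Claim 2.} With $f$ held fixed,
\[
\partial_s\big((|\nabla f|^2+\Scal)e^{-f}dV\big)=\big(2\Ric(\nabla f,\nabla f)+\Delta\Scal+2|\Ric|^2-\Scal(\Scal+|\nabla f|^2)\big)e^{-f}dV.
\]
Let $Y=e^{-f}\big(\nabla\Scal-\nabla|\nabla f|^2-4\Ric(\nabla f)+2\Scal\nabla f\big)$. The Bochner formula, the Bianchi identity and $\Scal_f=0$ give
\[
e^f\Div\,Y=\Delta\Scal-2|\Hess_f|^2-4\langle\Ric,\Hess_f\rangle+2\Ric(\nabla f,\nabla f)-\Scal(\Scal+|\nabla f|^2).
\]
Comparing these with (\ref{eq:density}),
\[
\partial_s\Lambda_s(w_t)=\partial_j(\chi^2\partial_sX_j)\,dx-\big(2|\Ric_f|^2e^{-f}+\Div\,Y\big)dV.
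\]
The field $Y$ is negligible by (\ref{eq:fbound}). At infinity, $Y=\nabla\Scal+O(r^{-2\tau-3})$, while the Bianchi identity gives $\partial_sX_j=\partial_j\Scal+O(r^{-2\tau-3})$. The two fluxes cancel in the limit, which proves Claim 2 and the theorem.
\end{proof}

\section{Long-time behavior}\label{sec:long}

This section treats the singular flow in dimension three. The flow is first shown to be almost Euclidean at very late times, and this control is then carried backward in time using the monotonicity of $\kappa$. Constants are universal unless stated otherwise. Note that $\kappa$ scales like length, so $\kappa/\sqrt t$ is scale invariant.

\subsection{Curvature estimate.}

The use of Witten spinors to bound curvature goes back to Bray and Finster \cite{BF}. The estimates needed here are
\begin{equation}\label{eq:phi}
|\phi_t|\leq w_t,\qquad\quad\int_{M_t}\big(|\nabla\phi_t|^2+|\nabla f|^2|\phi_t|^2\big)dV\leq C\kappa(t).
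\end{equation}
For the first, Kato's inequality gives $L(|\phi_t|-w_t)\leq0$; test against $(|\phi_t|-w_t)_+\in H_t$ and use coercivity. For the second, $D_f\psi=0$ implies $|\nabla f|\,|\psi|=2|D\psi|\leq2\sqrt3\,|\nabla\psi|$, and hence $|\nabla\phi_t|\leq(1+\sqrt3)\,w_t|\nabla\psi|$. Now apply (\ref{eq:values}).

If every point of $M_t$ is regular, then $M_t$ is complete, and by (F5) it survives back to time $(1-b)t$ with bounded curvature. Its image at each such time $s$ is open, connected and complete, so it equals $M_s$.

\begin{lemma}\label{lem:curv}
Suppose that every point of $M_t$ is regular, and that $|\phi_s|\geq\frac12$ on $M_s$ for all $s\in[(1-\frac b2)t,t]$. Then $|\Rm|\leq C\kappa(t/2)^{1/2}t^{-5/4}$ on $M_s$ for all $s\in[(1-\frac b4)t,t]$.
\end{lemma}

\begin{proof}
Rescale so that $t=1$, and let $s\in[1-\frac b2,1]$. By Shi's estimates, $M_s$ has universally bounded geometry, so $|\nabla f|\leq C$ as in (\ref{eq:fbound}). By (\ref{eq:phi}) and (\ref{eq:mono}),
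\[
e^{-f}\geq\tfrac14,\qquad\int|\nabla f|^2dV\leq C\kappa(s),\qquad\int|\Ric_f|^2dV\leq-8\kappa'(s).
\]
The equation $\Scal_f=0$ can be written $\Delta f=|\nabla f|^2-\mathrm{tr}\,\Ric_f$. The integrated Bochner formula gives
\[
\int|\Hess_f|^2dV=\int\big((\Delta f)^2-\Ric(\nabla f,\nabla f)\big)dV\leq C\big(\kappa(s)-\kappa'(s)\big).
\]
In dimension three $|\Rm|\leq C|\Ric|$, and $\Ric=\Ric_f-\Hess_f$. Integration in time therefore yields
\[
\int_{1-b/2}^1\int_{M_s}|\Rm|^2dV\,ds\leq C\kappa(1/2).
\]
Since $\square|\Rm|\leq C|\Rm|$, the parabolic mean value inequality finishes the proof.
\end{proof}

\subsection{The last singular time.}

The next lemma propagates regularity inward from infinity. A continuity argument in the same spirit, for a fixed metric, appears in \cite{DS2}.

\begin{lemma}[Eventual regularity]\label{lem:late}
For all sufficiently large $t$, depending on the flow, every point of $M_t$ is regular and $|\phi_t|\geq\frac12$.
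\end{lemma}

\begin{proof}
Let $t_i\to\infty$, put $\phi_i=\phi_{t_i}$, and equip $M_{t_i}$ with the metric $t_i^{-1}g(t_i)$. By (\ref{eq:phi}) and Theorem \ref{thm:mono},
\begin{equation}\label{eq:small}
\int|\nabla\phi_i|^2dV\leq C\kappa(0)\,t_i^{-1/2}\to0.
\end{equation}
Call a sequence $y_i\in M_{t_i}$ \emph{good} if $\liminf\inj(y_i)\geq2a$, the balls $B(y_i,2a)$ are eventually relatively compact, and $|\Rm|\to0$ and $|\phi_i|\to1$ uniformly on them. Good sequences are eventually regular. It suffices to prove that every sequence is good, and subsequences may be taken freely.

\medskip\noindent\emph{Claim 1:} If the $y_i$ are regular and $|\phi_i|\to1$ in measure on $B(y_i,a)$, then the balls $B(y_i,10a)$ subconverge smoothly to a ball with a parallel orthonormal frame, and $|\phi_i|\to1$ uniformly on them.

By (F5) and Shi's estimates, the balls $B(y_i,15a)$ have uniformly bounded geometry. The Poincar\'e inequality and (\ref{eq:small}) give $|\phi_i|\to1$ in $L^2(B(y_i,12a))$. Elliptic estimates for $D\phi_i=0$ then show that $|\phi_i|\to1$ and $\nabla\phi_i\to0$ smoothly on $B(y_i,10a)$. The group $\mathrm{Spin}(3)$ acts simply transitively on unit spinors, so $\phi_i/|\phi_i|$ determines an orthonormal frame. These frames subconverge to a parallel one.

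\medskip\noindent\emph{Claim 2:} For $A$ large enough, every sequence in $\{|x|\geq2A\sqrt{t_i}\}$ is good.

By (F4), for large $A$ and $i$ the rescaled metrics are as $C^2$-close to Euclidean as desired on $\{|x|\geq\frac32A\sqrt{t_i}\}$. So the points are regular, with injectivity radius at least $2a$. The Sobolev inequality outside a Euclidean ball and (\ref{eq:small}) give $|\phi_i|-1\to0$ in $L^6$ on this region. Now apply Claim 1.

\medskip\noindent\emph{Claim 3:} If $y_i$ is good and $d(y_i,y_i')\leq a$, then $y_i'$ is good.

By Claim 1, only the injectivity radius needs attention. Let $y,y'$ be the limit points. If $\inj(y')<2a$, then by flatness $\exp_{y'}(v)=y'$ for some $v$ with $0<|v|<4a$. Extend $v$ as a parallel field. The point $y$ is reached from $y'$ by flowing along another parallel field for a distance at most $a$. The two flows commute and remain inside $B(y,10a)$. Hence $\exp_y(v)=y$, contradicting $\inj(y)\geq2a$.

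\medskip
Let $\Sigma_i=\{|x|=2A\sqrt{t_i}\}$; these spheres have bounded diameter. By Claims 2 and 3, every sequence at bounded distance from $\Sigma_i$ is good. So the slices, based on $\Sigma_i$, subconverge to a complete flat manifold. The regions outside $\Sigma_i$ show that it has cubic volume growth, so it is $\R^3$.

The sphere $\Sigma_i$ separates $M_{t_i}$, and its outer side is unbounded. If the inner sides did not remain at bounded distance from $\Sigma_i$, both sides would meet a distance sphere of large fixed radius. Since spheres in $\R^3$ are connected, the two sides could then be joined avoiding $\Sigma_i$, which is impossible. Hence every sequence is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemmas \ref{lem:curv} and \ref{lem:late}, at late times the $M_t$ form a smooth, complete flow with $|\Rm|\leq C\kappa(0)^{1/2}t^{-5/4}$. This bound is integrable in time, as are Shi's bounds $|\nabla^k\Rm|\leq C_kt^{-1-k/2}$ for $k\geq1$. So $g(t)$ converges smoothly to a flat metric $g_\infty$, which is uniformly equivalent to $g(t)$. Being complete with cubic volume growth, $g_\infty$ is the Euclidean metric on $\R^3$.

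Let $T_*<\infty$ be the infimum of the times $t>0$ such that the slices $M_s$, $s\geq t$, form a smooth, complete flow with
\begin{equation}\label{eq:boot}
|\Rm|\leq s^{-1},\qquad\tfrac12g_\infty\leq g(s)\leq2g_\infty.
\end{equation}
Let $t>\max(T_*,C_0\kappa(0)^2)$, where the universal constant $C_0$ is to be chosen. By (\ref{eq:boot}), balls of radius $\ell$ in $M_t$ have volume at least $\frac\pi6\ell^3$, so every point of $M_t$ is regular. By (F5), the flow extends back to time $(1-b)t$, and remains equivalent to $g_\infty$ with universal constants.

Rescale temporarily so that $t=1$. For $s\in[1-\frac b2,1]$, the Euclidean Sobolev inequality, (\ref{eq:phi}) and monotonicity give
\[
\big\||\phi_s|-1\big\|_{L^6}^2\leq C\kappa(s)\leq CC_0^{-1/2}.
\]
Elliptic estimates then bound $|\nabla\phi_s|$ universally. Hence $|\phi_s|\geq\frac12$ if $C_0$ is large, and Lemma \ref{lem:curv} applies at time $t$.

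The same holds at all later times. Therefore, for all $s\geq(1-\frac b4)t$ and all vectors $v\neq0$,
\[
s|\Rm|+\Big|\log\frac{g(s)(v,v)}{g_\infty(v,v)}\Big|\leq C\kappa(0)^{1/2}s^{-1/4}\leq CC_0^{-1/4},
\]
where the second term is estimated by integrating the curvature from $s$ to infinity. For large $C_0$, this gives (\ref{eq:boot}) for $s\geq(1-\frac b4)t$. Thus
\[
T_*\leq(1-\tfrac b4)\max(T_*,C_0\kappa(0)^2),
\]
and so $T_*\leq C_0\kappa(0)^2$. Lemma \ref{lem:curv} now applies at every $t>C_0\kappa(0)^2$ and gives the first estimate in (\ref{eq:reg}). The second follows by integration, since $\kappa$ is nonincreasing.
\end{proof}

\subsection{Formula for the ADM mass.}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
In this proof, constants may depend on the flow. Fix a time $t_1>0$ from which on (\ref{eq:reg}) and (\ref{eq:boot}) hold. Let $d$ be the $g_\infty$-distance from a point, and let $F=(1+d)^{-2-\tau}$. By (F1), $|\Rm|\leq CF$ at time $t_1$. Since $\square|\Rm|\leq Ct^{-5/4}|\Rm|$, the maximum principle gives $|\Rm|\leq C\,\mathcal{P}_tF$, where $\mathcal{P}_t$ solves the heat equation from time $t_1$ to time $t$.

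The operators $\mathcal{P}_t$ are uniformly bounded on $L^\infty$, and also on $L^1$, because $\sup|\Scal|$ is integrable in time. For $t\geq2t_1$, the mean value inequality at scale $\sqrt t$ bounds $\mathcal{P}_t:L^1\to L^\infty$ by $Ct^{-3/2}$. By interpolation, $\mathcal{P}_t$ is bounded on $L^q$ and has norm at most $Ct^{-\frac32+\frac3{2q}}$ from $L^1$ to $L^q$. Because $\frac12<\tau<1$, for $q\geq\frac65$ one has
\[
\|F\|_{L^1(d\leq\sqrt t)}\leq Ct^{\frac{1-\tau}2},\qquad\|F\|_{L^q(d>\sqrt t)}\leq Ct^{-1-\frac\tau2+\frac3{2q}}.
\]
Splitting $F$ accordingly gives
\begin{equation}\label{eq:Lq}
\|\Rm_{g(t)}\|_{L^q}\leq Ct^{-1-\frac\tau2+\frac3{2q}}\qquad(q\geq\tfrac65).
\end{equation}
The inequality $\frac d{dt}\|\Rm\|_{L^2}^2\leq-2\|\nabla\Rm\|_{L^2}^2+Ct^{-5/4}\|\Rm\|_{L^2}^2$ now implies $\int_t^{2t}\|\nabla\Rm\|_{L^2}^2\,ds\leq Ct^{-\frac12-\tau}$. Applying Cauchy--Schwarz on dyadic intervals shows that the Levi-Civita connections satisfy
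\[
\|\nabla^{g(t)}-\nabla^{g_\infty}\|_{L^2}\leq C\int_t^\infty\|\nabla\Rm\|_{L^2}\,ds\leq Ct^{\frac14-\frac\tau2}.
\]

Orthonormalize a $g_\infty$-parallel frame with respect to $g(t)$, and let $\phi_0$ be a unit spinor which is constant in the resulting frame. Then $\|\nabla\phi_0\|_{L^2}\leq Ct^{\frac14-\frac\tau2}$. In the AE trivialization, the components of $\phi_0$ have square-integrable gradient. By the Hardy inequality, $\phi_0\in\chi\psi_0+H_t$ for some constant spinor $\psi_0$, necessarily of unit norm. Since $\kappa$ does not depend on $\psi_0$, equation (\ref{eq:saddle}) gives, with $u=w_t-1$,
\[
4\kappa(t)\leq\E(\phi_0,w_t)=4\|\nabla\phi_0\|_{L^2}^2-Q_t(u)-2\int\Scal u\,dV.
\]
By (\ref{eq:Lq}), $\|\Scal\|_{L^{3/2}}\to0$, so $Q_t(u)\geq3\|\nabla u\|_{L^2}^2$ for large $t$. Also $|\int\Scal u|\leq C\|\Scal\|_{L^{6/5}}\|\nabla u\|_{L^2}$. Consequently
\[
\kappa(t)\leq C\big(\|\nabla\phi_0\|_{L^2}^2+\|\Scal\|_{L^{6/5}}^2\big)\leq Ct^{\frac12-\tau}.
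\]

Integrating (\ref{eq:mono}) over $[0,\infty)$ shows that $4\kappa(0)$ equals the last term of (\ref{eq:mass}). If $\Scal$ is integrable at $t=0$, then (\ref{eq:values}) reads $4\kappa(0)=\mass(g)-\int_M(\Scal+|\nabla f|^2)e^{-f}dV$. This proves (\ref{eq:mass}) and, with Theorem \ref{thm:reg}, the final assertion.
\end{proof}

\begin{remark}
The exponent in the time bound $C\kappa(0)^2$ cannot be changed. If $M$ is not diffeomorphic to $\R^3$, then Theorem \ref{thm:reg} forces a singularity, and under rescaling of $g$ the time at which it occurs scales like $\kappa(0)^2$.
\end{remark}

\appendix
\section{Appendix: construction of the singular flow}\label{app}

This appendix constructs a spacetime satisfying (F1)--(F5) from any oriented AE three-manifold. Singular flows with noncompact initial data were first obtained by Lai \cite{Lai}, by a similar limit. The theorems above hold for every spacetime with these properties and oriented slices, so uniqueness is not needed.

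The following facts are known for singular Ricci flows starting at closed, oriented, normalized three-manifolds.

\begin{itemize}
\item[(i)] They arise as limits of Ricci flows with surgery as the surgery parameter tends to zero, smoothly on the sets $\{\Scal\leq\bar R,\ t\leq T\}$. On $\M_{\leq T}$, the function $\Scal$ is proper and universally bounded below, and Hamilton--Ivey pinching holds. The volume of the slices changes by $-\iint\Scal$. On $\{\Scal\leq\bar R,\ t\leq T\}$, the injectivity radius and all derivatives of the curvature are controlled by $\bar R$, $T$ and the derivatives of the initial curvature. See \cite[Thm.~1.3, \S5, \S7]{KL2}.

\item[(ii)] For every $\epsilon$ and $T$, each point of $\M_{\leq T}$ with $\Scal\geq\bar R(\epsilon,T)$ has a neighborhood in its slice which, after rescaling, is $\epsilon$-close to a pointed slice of an ancient solution. See \cite[\S5]{KL2}, \cite{BK} and \cite[\S\S3--4]{Lai}.

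\item[(iii)] There is a universal $\epsilon>0$ such that, if an initial ball $B(x,s)$ has $|\Rm|\leq s^{-2}$ and volume at least $s^3$, then $B(x,\epsilon s)$ survives until time $(\epsilon s)^2$ with $|\Rm|\leq(\epsilon s)^{-2}$. This is pseudolocality for singular flows; see \cite[Thm.~6.1]{Lai} and \cite[Thm.~2.4]{CM}.

\item[(iv)] Given $v>0$ and $\ell<\infty$, there are $\bar a,\theta>0$ and $K'$, independent of the initial metric, with the following property. If $s\leq\bar a\sqrt t$ and a relatively compact time-$t$ ball $B(x,s)$ has $|\Rm|\leq s^{-2}$ and volume at least $vs^3$, then $B(x,\ell s)$ is relatively compact and survives back to time $t-\theta s^2$, with $|\Rm|\leq K's^{-2}$.
\end{itemize}

For flows with sufficiently precise surgery, (iv) combines two estimates of Perelman \cite[6.3, 6.8]{P2}; see also \cite[\S\S81--86]{KL1} and \cite[\S3.1]{Bam}. Estimate 6.8 provides a backward parabolic neighborhood of $x$ with bounded curvature. Estimate 6.3(c) then bounds the curvature on $B(x,2\ell s)$. By volume comparison, 6.8 applies again, at a smaller scale, at every point of $B(x,\ell s)$. The statement passes to singular flows by (i).

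Now let $(M,g)$ be AE. Interpolate between $g$ and the Euclidean metric on $\{j\leq|x|\leq2j\}$, and close up the end as a flat torus of side $10j$. The resulting closed manifolds $M^j$ have uniformly bounded geometry, so a single rescaling normalizes all of them. Let $\M^j$ be their singular Ricci flows.

Apply (iii) at scale comparable to $\min(|x|,j)$, together with Shi's estimates with initial derivative bounds \cite[Thm.~3.29]{MT}. This gives $r_0$ and $A$, independent of $j$, with the following property. For each $T$ and all large $j$, the part of $M^j$ outside the sphere of radius $r_T=r_0+A\sqrt T$ survives until time $T$, with
\begin{equation}\label{eq:far}
|\nabla^k\Rm|\leq C_k\min(|x|,j)^{-2-k},
\end{equation}
where $C_k$ is independent of $T$. Call the closure of the rest of $\M^j_{\leq T}$ its core. Subtracting the smooth outer part from the volume formula in (i), and using the lower bound for $\Scal$, bounds the volume of the slices of the core independently of $j$.

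By (i), the part of the core where $\Scal\leq\bar R$ is therefore covered by a bounded number of uniformly controlled product charts. Apply Cheeger--Gromov compactness to these sets and to the compact pieces of the end, diagonally in $\bar R$ and $T$, as in \cite[\S2, \S4]{KL2}. A subsequence converges smoothly to a Ricci flow spacetime $\M$ with oriented slices and $\M_0=(M,g)$. For each $\bar R$ and $T$, the image of a fixed compact subset of $\M$ eventually contains the part of the core of $\M^j$ where $\Scal\leq\bar R$.

This last statement and the volume bound give (F2). Property (F3) follows from (ii) and Perelman's compactness theorem \cite[11.7]{P1}. Integrating (\ref{eq:far}) in time gives (F4). Since $\tau<1$, property (F4) and the flow equation imply (F1). Finally, let $x\in\M_t$ be regular, with $a$ chosen small. For large $j$, the corresponding balls of radius $\frac12a\sqrt t$ in $\M^j$ satisfy the hypotheses of (iv), with a universal $v$ given by volume comparison. Taking $\ell=50$ and passing to the limit gives (F5).

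\begin{thebibliography}{BO2}\small
\bibitem[BO1]{BO1} J. Baldauf, T. Ozuch, \emph{Spinors and mass on weighted manifolds}, arXiv:2201.04475.
\bibitem[BO2]{BO2} J. Baldauf, T. Ozuch, \emph{The spinorial energy for asymptotically Euclidean Ricci flow}, arXiv:2206.09198.
\bibitem[B]{Bam} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow, A: Generalizations of Perelman's long-time estimates}, Geom. Topol. 22 (2018).
\bibitem[BK]{BK} R. Bamler, B. Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022).
\bibitem[BF]{BF} H. Bray, F. Finster, \emph{Curvature estimates and the positive mass theorem}, Comm. Anal. Geom. 10 (2002).
\bibitem[CM]{CM} A. Chau, A. Martens, \emph{Pseudolocality and completeness for nonnegative Ricci curvature limits of 3D singular Ricci flows}, arXiv:2307.08088.
\bibitem[CF]{CF} T.-K. A. Chow, F. T.-H. Fong, \emph{A spinorial Perelman's functional: critical points and gradient flow}, arXiv:2601.01863.
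\bibitem[DM]{DM} X. Dai, L. Ma, \emph{Mass under the Ricci flow}, Comm. Math. Phys. 274 (2007).
\bibitem[DO]{DO} A. Deruelle, T. Ozuch, \emph{A \L ojasiewicz inequality for ALE metrics}, arXiv:2007.09937.
\bibitem[DS1]{DS1} C. Dong, A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025).
\bibitem[DS2]{DS2} C. Dong, A. Song, \emph{On 3-manifolds with small mass and $L^2$-curvature}, arXiv:2606.07864.
\bibitem[H]{H} R. Haslhofer, \emph{A mass-decreasing flow in dimension three}, arXiv:1107.3220.
\bibitem[KO]{KO} D. Kim, T. Ozuch, \emph{Ricci flow on ALF manifolds}, arXiv:2510.21997.
\bibitem[KL1]{KL1} B. Kleiner, J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).
\bibitem[KL2]{KL2} B. Kleiner, J. Lott, \emph{Singular Ricci flows I}, Acta Math. 219 (2017).
\bibitem[La]{Lai} Y. Lai, \emph{Producing 3d Ricci flows with non-negative Ricci curvature via singular Ricci flows}, Geom. Topol. 25 (2021).
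\bibitem[LP]{LP} J. Lee, T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987).
\bibitem[Li]{Li} Y. Li, \emph{Ricci flow on asymptotically Euclidean manifolds}, Geom. Topol. 22 (2018).
\bibitem[MT]{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3 (2007).
\bibitem[P1]{P1} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem[P2]{P2} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.
\bibitem[SY]{SY} R. Schoen, S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).
\bibitem[S]{St} J. Streets, \emph{Scalar curvature, entropy, and generalized Ricci flow}, arXiv:2207.13197.
\bibitem[W]{W} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
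\end{thebibliography}

\end{document}
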